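# Rigorous current–voltage laws for nonohmic percolation conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the current–voltage characteristic of an $N\times N$ grid of exponentially different nonohmic resistors, a model previously treated by scaling arguments and simulation. One formula gives the nonohmic exponent, up to constants, for all sizes, disorder strengths and voltages. In small samples a single resistor takes the voltage, and the Poole coefficient is $N$ times the one proposed earlier. In large samples the exponent grows more slowly than a fixed power of the field below $1/2$, so the Frenkel law is not the asymptotic law of the model. With the standard value of the planar four-arm exponent, the power is $3/7$. In every dimension $d\ge2$ we also obtain the exact strong-disorder limit of the characteristic. For $d\ge 11$ it gives the power $2/3$.

## I. INTRODUCTION

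When local resistances span many orders of magnitude, the current is controlled by the largest ones it cannot avoid, and percolation theory identifies them [1]. A strong field lowers these resistances first and thereby changes the conducting network. The usual model assigns to each bond $b$ of a lattice with spacing $a$ the current

$$J_b=g_b\sinh u_b,\qquad g_b=e^{-\xi_b}.\tag{1}$$

Here $u_b$ is the voltage across the bond in units of $2k_BT/q$, and $q$ is the elementary charge. The barriers $\xi_b$ are independent and uniform on $(0,\xi_m)$. For a sample of length $Na$ under voltage $V$, write $v=qV/2k_BT$ and $F=v/N$. The problem is to find the exponent $f$ in the conductivity $\sigma\propto e^{f}$.

Levin's simulation of this model showed only a linear dependence of $f$ on voltage [2]. Patmiou, Niraula and Karpov [3] argued for a Frenkel law and a Poole law,

$$f\sim\sqrt{\xi_mF}\quad(N\gg L),\qquad f=F\quad(N\ll L).\tag{2}$$

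Patmiou, Karpov, Serpen and Weborg [4] took the correlation length to be $L\sim\xi_m$ and supported both functional forms by fits to simulations of square grids.

The square root goes back to Shklovskii [5]. If the correlation length index $\nu$ is kept instead of being rounded to 1, his scaling argument gives

$$f\sim\xi_m(F/\xi_m)^{1/(1+\nu)}.\tag{3}$$

The related ohmic crossover length $\xi_m^\nu$ has been studied numerically [6]. Voltage concentration on single breaks is known in one-dimensional hopping [7], and minimal paths are known to govern networks of threshold elements [8].

To our knowledge, neither Eq. (2) nor Eq. (3) has been proved or disproved in any dimension above one. The closest theorems concern planar first-passage percolation with weights 0 and 1, whose time constant is comparable to the inverse correlation length [9]. They do not treat continuously distributed barriers or the sharing of current among many paths.

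Here we prove matching upper and lower bounds on $f$ for the model of Ref. [4], uniformly in all three of its parameters. They establish the planar form of Eq. (3), extend it to finite samples, and correct both parts of Eq. (2). We then treat arbitrary dimension.

## II. MODELING

The nodes are $\{0,\dots,N\}\times\{1,\dots,N\}^{d-1}$, with $N\ge2$, and we assume $\xi_m\ge1$. The faces with first coordinate $0$ and $N$ are electrodes at potentials $v$ and $0$. Except in Theorem 3 we take $d=2$. The dual grid is then a rotated copy of the original.

Kirchhoff's equations are the conditions for the unique minimum in

$$\Phi(v)=\min\sum_b g_b(\cosh u_b-1),\tag{4}$$

taken over the potentials of the inner nodes. The function $\Phi$ is convex, and the total current is $I=\Phi'$. Hence $I$ is increasing and

$$\Phi(v)\le vI(v)\le\Phi(2v).\tag{5}$$

Current flows from higher to lower potential, so $|u_b|\le v$ and $|J_b|\le I$.

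Let $G=\lim_{v\to0}I/v$ be the ohmic conductance of the same sample, and define

$$f=\ln\frac{I}{Gv}.\tag{6}$$

The nonlinear solution also solves the linear network with conductances $g_b\sinh(u_b)/u_b$. Rayleigh's monotonicity law therefore gives $0\le f\le v$.

Give each bond the *label* $x_b=\xi_b/\xi_m$, and call it open at level $p$ if $x_b\le p$. A dual arm is a path of the dual lattice that crosses only closed bonds. The *threshold* $x^*$ of a rectangle is the least level at which open bonds join two specified opposite sides.

Let $\pi_4(m,n)$ be the probability, at level $1/2$, that the square annulus with radii $m$ and $n$ is crossed by two distinct open clusters of the annulus. This is the event of four alternating open and dual arms. Set $\pi_4(n,n)=1$ and

$$w(n)=\frac1{n^2\pi_4(1,n)},\qquad s_n=\xi_m w(n).\tag{7}$$

Physically, $s_n$ is the spread of the percolation barrier among regions of size $n$.

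Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $N$, $\xi_m$ or $v$. We write $X\asymp Y$ for $cY\le X\le CY$. We use three established facts about planar percolation [10–12].

**(P1)** For $l\le m\le n$, $\pi_4(l,m)\pi_4(m,n)\asymp\pi_4(l,n)$. For some $\eta\in(0,1/2)$,
$$c(m/n)^{2-\eta}\le\pi_4(m,n)\le C(m/n)^{1+\eta}.$$
Consequently,

$$c(n/m)^{\eta}\le w(m)/w(n)\le C(n/m)^{1-\eta}\qquad(m\le n).\tag{8}$$

**(P2)** For every $\epsilon>0$ there is $K\ge1$ such that any rectangle with sides in $[n/2,4n]$ satisfies $|x^*-1/2|\le Kw(n)$ with probability at least $1-\epsilon$. This is Kesten's scaling relation.

**(P3)** At level $1/2$, a half-annulus with radii $m\le n$ has an open crossing with probability at least $c(m/n)^{1/2}$. The same holds for a dual crossing. This follows from the half-plane two-arm probability $\asymp m/n$, the Harris inequality and self-duality.

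## III. MODELING RESULTS

All proofs are in the Appendix. Define

$$S(F)=\min_{n\ge1}\,(Fn+s_n),\qquad \Lambda=\min\{v,\,S(v/N)\}.\tag{9}$$

**Theorem 1.** *For every $\epsilon>0$ there are $c,C>0$ with the following property. For each $N$, with probability at least $1-\epsilon$ over the labels, the bounds*

$$c\Lambda-C\le f\le C\Lambda+C,\tag{10}$$

$$|\ln G+\xi_m/2|\le C(1+s_N)\tag{11}$$

*hold simultaneously for all $\xi_m\ge1$ and all $v>0$.*

In small samples the prefactor can also be found. Let $b^*$ be the bond whose label is the threshold between the electrodes, and let $g^*=g_{b^*}$.

**Theorem 2.** *For every $\epsilon>0$ there are $c_2\in(0,1)$ and $C$ such that, for each $N$, with probability at least $1-\epsilon$,*

$$\left|\ln\frac{I}{g^*\sinh v}\right|\le Ce^{-c_2s_N}\tag{12}$$

*for all $\xi_m$ and $v$ with $s_N\ge1$ and $0<v\le c_2s_N$.*

On the events of these theorems, the characteristic has the following properties.

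1. **Crossover.** We have $\Lambda\asymp v$ for $v\le s_N$, and $\Lambda\asymp S(F)$ for $v\ge s_N$. Whether a sample behaves as small or large thus depends on the voltage.

2. **Correlation length.** Let $L$ be the least $n$ with $s_n\le1$. For $N\ge L$, the exponent $f$ stays bounded exactly when $FL$ does. Moreover, $L\ge c\,\xi_m^{1/(1-\eta)}$, which grows faster than $\xi_m$.

3. **Small samples.** For $N\ll L$ and $1\ll v\le c_2s_N$, Eq. (12) gives $f\simeq v=NF$. This is a Poole law with $N$ times the coefficient in Eq. (2).

4. **Failure of the Frenkel law.** Let $F_1\le F_2\le\xi_m$, with $NF_1\ge s_N$ and $S(F_1)$ above a sufficiently large constant. Then
$$\frac{f(F_2)}{f(F_1)}\le C\left(\frac{F_2}{F_1}\right)^{\alpha},\qquad \alpha=\frac{1-\eta}{2-\eta}<\frac12.\tag{13}$$
For $N\ge L$, the permitted ratios $F_2/F_1$ extend to order $L$. As $\xi_m\to\infty$, this excludes $f\propto\sqrt F$ with any prefactor.

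5. **Strong fields.** For $F\ge2\xi_m$, in every sample of every size,
$$\ln(I/N)=F+O(\xi_m).\tag{14}$$
The Poole coefficient of Eq. (2) belongs to this regime.

These statements assume no value for any critical exponent. Explicit powers follow from $\pi_4(1,n)=n^{-5/4+o(1)}$, equivalently $\nu=4/3$. Smirnov and Werner derived this value from conformal invariance on the triangular lattice [13]. Conformal invariance for the square lattice was recently announced [14]. Taking this value as an input, $L=\xi_m^{4/3+o(1)}$, and Eq. (9) reduces to the following table, up to $o(1)$ in the powers.

| Range | $\Lambda$ |
|---|---|
| $F\lesssim\xi_mN^{-7/4}$ | $NF$ |
| $\xi_mN^{-7/4}\lesssim F\lesssim\xi_m$ | $\xi_m^{4/7}F^{3/7}$ |
| $F\gtrsim\xi_m$ | $F$ |

Now let $d\ge2$ be arbitrary, with bond percolation threshold $p_c$. For real $p$, give each bond the cost $(x_b-p)_+=\max(x_b-p,0)$. Let $\tau_p(n)$ be the least total cost of a path in $\mathbb Z^d$ from $0$ to $n\mathbf e_1$. Its first-passage time constant is

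$$\mu(p)=\lim_{n\to\infty}\mathbb E\tau_p(n)/n .$$

For $0<p<p_c$, define the correlation length $\ell(p)$ by $\mathbb P_p(0\leftrightarrow n\mathbf e_1)=e^{-n/\ell(p)+o(n)}$.

**Theorem 3.** *For each $h>0$, the equation $\mu(p_c-\Delta)=h$ has a unique solution $\Delta(h)>0$. If $N,\xi_m\to\infty$ at any relative rate, with $F=h\xi_m$, then*

$$\xi_m^{-1}\ln(I/N^{d-1})\to-p_c+\Delta(h)\quad\text{in probability}.\tag{15}$$

*The barrier lowering $\Delta$ has these properties.*

*(a) For $d=2$, $\Delta(h)\asymp\min_n[hn+w(n)]$.*

*(b) For every $d$ and $h\le\mu(0)$, $\ \Delta(h)\le\inf_{0<p<p_c}[h\,\ell(p)+p_c-p]$.*

*(c) For $d\ge11$, $\Delta(h)\asymp h^{2/3}$ as $h\to0$.*

The lower bound in (c) uses the recent theorem of Gu, Hutchcroft and Li on distances in slightly supercritical clusters [15].

## IV. DISCUSSION

The two terms in Eq. (9) are the voltage across a cell of size $n$ and the spread of barriers among such cells. Balancing them is Shklovskii's idea [5]. It presumes that a bounded number of resistors per cell take the voltage, although a path across the cell contains very many. Lemmas 2–4 supply the required count, for both paths and cuts. Because the count does not grow with the cell size, Eq. (10) has no error of order $\ln N$ or $\ln\xi_m$. It therefore remains informative down to the onset of nonohmicity.

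The square root is natural for a chain. There $p_c=1$ and $\mu(p)=(1-p)^2/2$ for $0\le p\le1$, so $\Delta=\sqrt{2h}$ for $h\le1/2$. In the plane the path can be rerouted as the field changes. Equation (13) shows that this changes the power itself.

Our results also suggest a different reading of the simulations in Ref. [4], where $\xi_m=10$ and voltages of 1–10 V correspond to $v=20$–$200$. All these voltages exceed $\xi_m$. The grids with $N=10$–$30$, which were fitted by straight lines, reach $F/\xi_m\approx0.7$–$2$. Grids with $N\ge100$ stay at $F/\xi_m\le0.2$. The straight lines therefore probably reflect the approach to Eq. (14), and not the condition $N<L$.

Over one decade of voltage, the growth factors for the powers $1/2$ and $3/7$ differ by only 18%. Good square-root fits are thus compatible with our results. These comparisons are qualitative, since we have not evaluated the constants.

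## V. CONCLUSIONS

We have determined the nonohmic exponent of the planar grid, up to constants, throughout its parameter range. There are two Poole regimes, whose coefficients differ by a factor $N$. Between them lies a percolation regime that does not obey the Frenkel law asymptotically. In any dimension, the strong-disorder characteristic is the inverse function of a first-passage time constant.

For $3\le d\le10$, Theorem 3(b) gives $\Delta\le h^{1/(1+\nu)+o(1)}$ whenever the index $\nu$ of $\ell(p)$ exists. We have not proved the matching lower bound in those dimensions. Joule heating, which Eq. (1) omits, also remains to be included.

## APPENDIX

### A. Trial paths and cuts

Suppose $k$ paths join the electrodes and no bond lies on more than $D$ of them. Let $\Gamma$ be their union. Then $\sum_\Gamma|u_b|\ge kv/D$.

For $\lambda>0$, maximizing the left side over $u$ shows that
$$\lambda|u|-g(\cosh u-1)\le\lambda\,\mathrm{arsinh}(\lambda/g).$$
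Summing over $\Gamma$ and using Eq. (5), we obtain

$$vI\ge\lambda\Big[\frac{kv}{D}-\sum_{\Gamma}\mathrm{arsinh}(\lambda/g_b)\Big].\tag{A1}$$

In the ohmic network, the Cauchy–Schwarz inequality gives

$$G\ge (k/D)^2\Big/\sum_\Gamma g_b^{-1}.\tag{A2}$$

In the plane, a *cut* is a self-avoiding path of the dual lattice from top to bottom. Suppose $k$ cuts cross the set of bonds $\Gamma^*$, each bond at most $D$ times. In Eq. (4) for $\Phi(2v)$, use the trial potential that drops by $2v/k$ across each cut. Since $\cosh y-1\le y^2e^y/2$ for $y\ge0$, Eq. (5) yields

$$I/v\le2(D/k)^2e^{2Dv/k}\sum_{\Gamma^*}g_b.\tag{A3}$$

Jensen's inequality along each row and the linear trial potential give, respectively, the two bounds

$$e^{-\xi_m}\le\frac{\Phi(NF)}{N^2(\cosh F-1)}\le1.\tag{A4}$$

### B. Counting the important resistors

Extend the independent labels to the whole plane. Given $\delta>0$, call a bond *gray* if $|x_b-1/2|\le\delta$. A configuration is *admissible* if bonds with $x_b<1/2-\delta$ are open and bonds with $x_b>1/2+\delta$ are closed. Gray bonds may have either state.

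Let $\tilde\pi_4(m,n)$ be the probability that some admissible configuration has the event defining $\pi_4(m,n)$. The first lemma is the near-critical stability estimate of Ref. [16]. We include its proof for our lattice. Radii are rounded to integers.

**Lemma 1.** *There are $c_0,C_0$ such that $\delta\le c_0w(n_1)$ implies $\tilde\pi_4(m,n)\le C_0\pi_4(m,n)$ for all $m\le n\le n_1$.*

*Proof.* We use induction on $n-m$. For $n\le100m$, the claim follows from (P1) if $C_0$ is large.

Otherwise, take an admissible configuration with the event. One at a time, reset the gray bonds of the annulus $(16m,n/4)$ to their states at level $1/2$. If the event survives, the critical configuration has four arms in this smaller annulus. That has probability at most $C_1\pi_4(m,n)$.

If the event does not survive, it is destroyed by some gray bond $b$ at a distance $r\in[16m,n/4]$ from the center. Switching $b$ changes the number of crossing clusters. Hence, with $b$ removed, its ends lie in distinct clusters, each reaching the boundary of the annulus.

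Admissible four-arm events therefore occur in the annulus $(2,r/4)$ around an end of $b$, and in the annuli $(m,r/2)$ and $(2r,n)$ around the center. These annuli are disjoint, avoid $b$, and are narrower than the original. By independence, induction and (P1), the probability for a given $b$ is at most
$$C\delta C_0^3\,\pi_4(1,r)\,\pi_4(m,n).$$
There are at most $Cr$ bonds at distance $r$, and Eq. (8) gives

$$\sum_{r\le n_1}r\,\pi_4(1,r)\le C/w(n_1).\tag{A5}$$

Thus $\tilde\pi_4(m,n)\le(C_1+Cc_0C_0^3)\pi_4(m,n)$. Choose $C_0\ge2C_1$, and then $c_0$ small. ∎

Let $R$ be a rectangle with sides in $[n/2,4n]$ and a specified crossing direction. For $\delta=tw(n)$, let $Z(t)$ count the gray bonds that are *pivotal* in some admissible configuration. Pivotal means that switching the bond changes whether $R$ is crossed.

**Lemma 2.** *For $t\ge1$, $\ \mathbb EZ(t)\le Ct^{2/\eta}$.*

*Proof.* Put $m=\lfloor c_1nt^{-1/\eta}\rfloor$, with $c_1\le1/10$. If $m=0$, the bound $Z\le Cn^2$ suffices. Otherwise, Eq. (8) gives $\delta\le c_0w(m)$ when $c_1$ is small, so Lemma 1 applies up to radius $m$.

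A pivotal bond $b$ has four alternating arms, one to each side of $R$. Let $r_1\le r_2$ be its distances to the nearest and second nearest sides, increased by one and capped at $m$. The probability that $b$ is gray and has admissible arms to distance $r_1/2$ is at most $C\delta\pi_4(1,r_1)$.

If $r_2\ge10r_1$, consider the annulus $(4r_1,r_2/2)$ centered at the projection of $b$ on the nearest side. Follow the arms to the other three sides from their last exits from its inner square. They cross the half-annulus inside $R$ in alternating order.

One more arm of the appropriate type, outside $R$, completes a four-arm event. By (P3), the independent critical configuration outside $R$ supplies this arm with probability at least $c(r_1/r_2)^{1/2}$. Lemma 1 then bounds the probability of the three admissible inside arms by $C(r_2/r_1)^{1/2}\pi_4(r_1,r_2)$.

Using (P1), we conclude that $b$ is counted with probability at most
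$$C\delta\,\pi_4(1,r_2)\,(r_2/r_1)^{1/2}.$$
This also holds for $r_2<10r_1$, by the first estimate alone.

Among bonds with $r_2=m$, at most $Cn^2$ have $r_1=m$, and at most $Cn$ have each smaller value of $r_1$. They contribute at most $C\delta n^2\pi_4(1,m)$. Bonds with $r_2<m$ lie near corners, with a bounded number for each pair $(r_1,r_2)$. By Eq. (A5), they contribute at most $C\delta/w(m)$. The total is at most $C(n/m)^2\delta/w(m)\le Ct^{2/\eta}$. ∎

Put $\kappa=2+2/\eta$. Call $R$ *regular* if
$$|x^*-1/2|\le Kw(n)\quad\text{and}\quad Z(t)\le Bt^\kappa\ \text{ for all }t\ge1.$$
By Lemma 2, $\sum_{t=1}^\infty t^{-\kappa}Z(t)$ has bounded mean. Also, $Z$ is nondecreasing. Markov's inequality and (P2) show that suitable $K$ and $B$ make the probability of regularity as close to 1 as desired, uniformly in $n$.

Contract each of the two specified sides of $R$ to a point, and take the minimal spanning tree for the labels. The tree path $\gamma$ between these points is the *optimal path* of $R$. Its largest label is $x^*$.

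**Lemma 3.** *If $R$ is regular and $t\ge1$, at most $Ct^\kappa$ labels on $\gamma$ are $\ge1/2-tw(n)$.*

*Proof.* It suffices to treat $t\ge K$. Put $\delta=tw(n)$. Open exactly the bonds of $\gamma$ and those with labels below $1/2-\delta$. This configuration is admissible.

Let $b\in\gamma$ have $x_b\ge1/2-\delta$. Then $b$ is gray. Deleting it splits the tree into two parts, one containing each contracted side. No other bond of $\gamma$ joins the parts. By minimality of the tree, no bond with label below $x_b$ joins them either. Hence $b$ is pivotal and is counted by $Z(t)$. ∎

### C. Parallel channels

**Lemma 4.** *Given $\epsilon>0$, with probability at least $1-\epsilon$ the following holds for every $n\le N$, with constants depending only on $\epsilon$. There are $k\asymp N/n$ paths between the electrodes, using each bond at most four times, whose union $\Gamma$ satisfies*

$$\max_\Gamma x_b\le\tfrac12+Cw(n),\qquad \#\{b\in\Gamma:x_b\ge\tfrac12-tw(n)\}\le Ck^2t^\kappa\quad(t\ge1).\tag{A6}$$

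*The same holds for cuts, with $x_b$ replaced by $1-x_b$.*

*Proof.* By self-duality it suffices to treat paths. By Eq. (8) it suffices to treat $n$ equal to a power of two.

Regard the squares $[2in,(2i+1)n]\times[2jn,(2j+1)n]$ as sites of a coarse lattice. A *link* between neighboring squares is the $3n\times n$ rectangle containing both. Call a link good if it is regular in its long direction and both squares are regular in both directions. The corresponding optimal paths along a chain of good links form a connected set.

Choose $K$ and $B$ so that a link is bad with probability at most $60^{-14}$. Links with no common square are disjoint, and each link shares a square with at most six others.

Take $M\asymp N/n$ coarse rows inside the sample, and extend them just beyond both electrodes. A minimal set of links separating the two ends is a coarse dual path of some length $l\ge M$. There are at most $CM3^l$ such paths. If half the links of one are bad, then at least $l/14$ mutually disjoint links are bad. The probability that this happens for some separating path is at most
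$$\sum_{l\ge M}CM\,3^l\,2^l\,60^{-l}\le Ce^{-M}.$$

Outside this event, Menger's theorem gives $k=\lceil M/2\rceil$ good chains between the ends with no link in common. Each contains a lattice path between the electrodes. A bond belongs to at most four links, and hence to at most four of these paths. Their union lies in at most $CM^2$ optimal paths of regular rectangles. Lemma 3 now gives Eq. (A6).

For a large constant $M_0$, the failure probabilities sum to less than $\epsilon/4$ over all powers of two $n\le N/M_0$. For $n>N/M_0$, we have $w(n)\asymp w(N)$. There we take $k=1$ and use the optimal path of the whole sample, with $K$ and $B$ chosen so that the sample is regular with probability at least $1-\epsilon/4$. ∎

### D. Proof of Theorem 2

Choose $K$ and $B$ so that the sample and its dual are both regular with probability at least $1-\epsilon/2$. Write $w=w(N)$.

For each bond $b$, let $x_b^-$ and $x_b^+$ be the thresholds when $b$ is forced open and forced closed. They do not depend on $x_b$. Almost surely, $b=b^*$ exactly when $x_b^-<x_b<x_b^+$.

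Let $A_b$ be the event that $(x_b^-,x_b^+)$ meets $[1/2-Kw,\,1/2+Kw]$. Independently of $A_b$, the bond is gray for $\delta=Kw$ with probability at least $cw$. When both events occur, it is counted by $Z(K)$. Lemma 2 therefore gives $\sum_b\mathbb P(A_b)\le C/w$.

It follows that the probability that $|x^*-1/2|\le Kw$ and $x^*$ lies within $2c_2w$ of $x_{b^*}^-$ or $x_{b^*}^+$ is at most
$$4c_2w\sum_b\mathbb P(A_b)\le Cc_2 .$$
Choose $c_2$ so that this is below $\epsilon/2$, and exclude the event.

The tree bonds with labels $\le x_{b^*}^-$ have the same connected components as all bonds with such labels. Together with $b^*$ they join the electrodes, so they contain the rest of the optimal path $\gamma$. Thus $y_b=(x^*-x_b)/w\ge2c_2$ on $\gamma\setminus b^*$. By Lemma 3, at most $Ct^\kappa$ of these numbers are below any $t\ge1$. For $s_N\ge1$, we obtain

$$\rho:=\sum_{\gamma\setminus b^*}\frac{g^*}{g_b}=\sum e^{-s_Ny_b}\le e^{-2c_2s_N}\sum e^{-(y_b-2c_2)}\le Ce^{-2c_2s_N}.$$

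By duality, there is a cut $\gamma^*$ through $b^*$ with
$$\rho^*:=\sum_{\gamma^*\setminus b^*}g_b/g^*\le Ce^{-2c_2s_N}.$$

Put $z=I/g^*$. Summing currents across $\gamma^*$ and using $|u_b|\le v$ gives $z\le(1+\rho^*)\sinh v$. Summing voltages along $\gamma$ and using $|J_b|\le I$ gives $v\le\mathrm{arsinh}\,z+\rho z$. By convexity of $\sinh$ on $[0,\infty)$, the latter implies $z\ge\sinh v-\rho z\cosh v$. Hence

$$\frac1{1+\rho\cosh v}\le\frac{I}{g^*\sinh v}\le1+\rho^*.$$

For $v\le c_2s_N$, this proves Eq. (12). ∎

### E. Proof of Theorem 1

Work on the events of Lemma 4 and Theorem 2, each taken with $\epsilon/2$. Neither event depends on $\xi_m$ or $v$. Put $f_0=\ln(I/v)+\xi_m/2$.

Fix $n\le N$ with $s=s_n\ge1$, and let $\lambda=e^{s-\xi_m/2}$. Group the bonds of $\Gamma$ by label. One group has $x_b\ge1/2-w(n)$. For each integer $t\ge1$, another has $1/2-(t+1)w(n)\le x_b<1/2-tw(n)$. Equation (A6) and the inequality $\mathrm{arsinh}\,e^y\le\min(e^y,\,y_++1)$ give

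$$\sum_\Gamma\mathrm{arsinh}(\lambda/g_b)\le Ck^2\Big[s+\sum_{t\ge1}(t+1)^\kappa e^{-(t-1)s}\Big]\le Ck^2s.$$

The same grouping, for paths and for cuts, gives
$$\sum_\Gamma g_b^{-1}\le Ck^2e^{\xi_m/2+Cs},\qquad\sum_{\Gamma^*}g_b\le Ck^2e^{-\xi_m/2+Cs}.$$
Insert these bounds in Eqs. (A1)–(A3), with $D=4$ and $v/k\asymp Fn$. For a constant $C_2\ge2$, we find

$$f_0\le C(Fn+s_n),\qquad \ln G+\xi_m/2\ge-Cs_n,\tag{A7}$$

$$f_0\ge s_n-\ln(CFn)\qquad\text{if }Fn\ge C_2s_n.\tag{A8}$$

For arbitrary $n\le N$, let $n'$ be the largest integer $\le n$ with $s_{n'}\ge1$. It exists because $s_1=\xi_m$. Equation (8) gives $s_{n'}\le C(1+s_n)$. Thus Eq. (A7) holds for every $n\le N$, with $s_n$ replaced by $1+s_n$. Taking $n=N$ and $F\to0$ proves Eq. (11). In particular,
$$|f-f_0|\le C(1+s_N).$$

*Upper bound.* Let $n$ attain the minimum $S$. If $n\ge N$, then $f\le v\le S$. If $n<N$, then $s_N\le Cs_n\le CS$, and Eq. (A7) gives $f\le C(1+S)$. Together with $f\le v$, this proves the upper bound in Eq. (10).

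*Lower bound.* Since $f\ge0$, we may assume that $\Lambda$ exceeds a large constant. There are three cases, with a constant $C_3\ge C_2$ fixed in the second.

(i) Suppose $F\ge C_2\xi_m$. We have $G\le1$ because all $g_b\le1$. Equations (5) and (A4) then give
$$f\ge F-\xi_m-2\ln F-C\ge cF-C.$$
This suffices because $S\le F+\xi_m\le2F$.

(ii) Suppose $F<C_2\xi_m$ and $v\ge C_3s_N$. Let $n$ be the least integer with $Fn\ge C_2s_n$. Then $2\le n\le N$, and minimality and Eq. (8) give $Fn\le Cs_n$. Hence $S\le Cs_n$, and in particular $s_n\ge1$. Equation (A8) yields
$$f\ge s_n-\ln(Cs_n)-C(1+s_N).$$
By Eq. (8),
$$C_3\le\frac{v}{s_N}\le C\,\frac Nn\,\frac{s_n}{s_N}\le C\Big(\frac{s_n}{s_N}\Big)^{1+1/\eta}.$$
The constants $C$ here do not depend on $C_3$. A large $C_3$ therefore makes $s_N/s_n$ small enough that $f\ge s_n/4-C\ge cS-C$.

(iii) Suppose $v<C_3s_N$. Since $v\ge\Lambda$ is large, $s_N\ge1$. Apply Theorem 2 at $v'=c_2v/C_3$ and in the limit of zero voltage. It gives $I(v)\ge I(v')\ge cG\sinh v'$, so $f\ge cv-C$. ∎

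### F. Proof of statements 1–5

*Statement 1.* For $n\ge N$ we have $Fn\ge v$, and for $n\le N$ we have $s_n\ge cs_N$. Thus $S\ge cv$ when $v\le s_N$. When $v\ge s_N$, the choice $n=N$ gives $S\le2v$.

*Statement 2.* Equation (8) gives $s_L\asymp1$ and $\xi_m=s_1\le CL^{1-\eta}$. The choice $n=L$ gives $S\le FL+1$. Conversely, let $y=FL\ge1$. Then $v\ge y$. Each $n\ge L/\sqrt y$ has $Fn\ge\sqrt y$, and each smaller $n$ has $s_n\ge cy^{\eta/2}$. Hence $\Lambda\ge cy^{\eta/2}$.

*Statement 3.* Divide the estimate of $I$ in Eq. (12) by its zero-voltage limit.

*Statement 4.* Let $n$ attain $S(F_1)$. Put $y=F_2/F_1$ and $m=\lceil ny^{-1/(2-\eta)}\rceil$. Equation (8) gives $s_m\le Cy^\alpha s_n$. If $m=1$, then $F_2m\le\xi_m=s_m$. Otherwise, $F_2m\le2y^\alpha F_1n$. In both cases $S(F_2)\le Cy^\alpha S(F_1)$. Under the stated conditions, $f\asymp S$ at both fields.

*Statement 5.* Convexity gives
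$$\frac{\Phi(NF)-\Phi(NF-2N\xi_m)}{2N\xi_m}\le I\le\frac{\Phi(NF+N)}{N}.$$
Apply Eq. (A4), together with $\cosh(F-y)-1\le e^{-y}(\cosh F-1)$ for $0\le y\le F$. The result is
$$\frac{e^{-\xi_m}-e^{-2\xi_m}}{2\xi_m}(\cosh F-1)\le \frac IN\le e^{F+1},$$
which implies Eq. (14). ∎

### G. Proof of Theorem 3

Here constants may depend on $d$ and, in the proof of Eq. (15), on $h$ and $p$. We use three standard facts about first-passage percolation with bounded independent costs [17]:

- The time constant is continuous in the cost distribution.
- It is positive exactly when the probability of zero cost is below $p_c$.
- For $h'<\mu$, the probability of a path of cost below $h'N$ from a given node to a coordinate hyperplane at distance $N$ decays exponentially in $N$.

For $p<1$, the ratio $(x-p)_+/(1-p)$ is nonincreasing in $p$, and hence so is $\mu(p)/(1-p)$. Thus $\mu$ decreases strictly on $(-\infty,p_c]$. Also, $\mu(p_c)=0$ and $\mu(p)\ge-p$. This proves that $\Delta(h)$ exists and is unique. Write $p_h=p_c-\Delta(h)$.

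*Upper bound on the current.* Take $p<p_h$ and $h<h'<\mu(p)$. Let $\tau(y)$ be the least cost from the left electrode to node $y$. By a union bound over starting nodes, with probability tending to 1, $\tau\ge h'N$ on the right electrode.

Use the trial potential $\xi_m(h'N-\tau(y))_+$. Its drop across $b$ is at most $\xi_m(x_b-p)_+$, so each bond contributes at most $e^{-\xi_mp}$ to Eq. (4). By convexity,
$$I\le\frac{\Phi(\xi_mh'N)}{\xi_m(h'-h)N}\le CN^{d-1}e^{-\xi_mp}.$$

*Lower bound on the current.* Take $p\in(p_h,p_c)$ and $\mu(p)<h'<h$. Choose $m$ with $\mathbb E\tau_p(m)<h'm$. By dominated convergence, this strict inequality persists when paths are confined to a sufficiently large cube $[-W,W]^d$.

Concatenate the confined minimizers in translates of this cube along $k\ge cN^{d-1}$ parallel lines, spaced $2W+1$ apart and kept away from the lateral faces. Complete them with straight pieces of bounded length near the electrodes, and erase loops. This gives $k$ disjoint paths, each with at most $CN$ bonds.

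By the law of large numbers for bounded, finitely dependent variables, their total cost is at most $h'kN$ with probability tending to 1. Apply Eq. (A1) with $D=1$ and $\lambda=e^{-\xi_mp}$. Since $\mathrm{arsinh}(\lambda/g_b)\le\xi_m(x_b-p)_++1$,
$$vI\ge\lambda kN\,[\xi_m(h-h')-C].$$
Hence $I\ge cN^{d-1}e^{-\xi_mp}$ for large $\xi_m$. Letting $p\to p_h$ in both bounds proves Eq. (15).

*Part (a).* Let $N$ grow fast enough that $s_N\le1$. On the event of Theorem 1 with $\epsilon=1/2$, Eq. (11) gives $f=\ln(I/N)+\xi_m/2+o(\xi_m)$. Divide Eq. (10) by $\xi_m$, and use statement 1 and Eq. (15).

*Part (b).* We use a thinning argument. Let $0\le p<p'<p_c$ and $\theta=p'-p$. Given the labels, retain each bond independently with probability $e^{-(x_b-p)_+/\theta}$. After averaging over labels, the retained bonds form independent percolation with density at most $p+\theta=p'$.

A self-avoiding path of cost $\tau$ is retained with conditional probability $e^{-\tau/\theta}$. Jensen's inequality therefore gives
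$$e^{-\mathbb E\tau_p(n)/\theta}\le\mathbb Ee^{-\tau_p(n)/\theta}\le\mathbb P_{p'}(0\leftrightarrow n\mathbf e_1).$$
Thus $\mu(p)\ge(p'-p)/\ell(p')$. At $p=p_h\ge0$, this reads $\Delta(h)\le h\,\ell(p')+p_c-p'$. For $p'\le p_h$, the same inequality is immediate.

*Part (c).* For $d\ge11$, $\ell(p_c-\delta)\le C\delta^{-1/2}$ [18]. Taking $\delta=h^{2/3}$ in (b) gives $\Delta\le Ch^{2/3}$.

For the converse, we use Ref. [15]. At level $p_c+\delta$, consider the points of the infinite cluster nearest to $0$ and $n\mathbf e_1$. Their graph distance in the cluster, divided by $n$, converges to a limit at most $C\delta^{-1/2}$.

Choose a shortest such path using only the bond states at this level. Conditionally on these states, its labels are independent and uniform on $(0,p_c+\delta)$. At $p=p_c-\delta\ge0$, each has mean cost $2\delta^2/(p_c+\delta)$. Joining its ends to $0$ and $n\mathbf e_1$ costs $o(n)$ in probability. The law of large numbers gives $\mu(p_c-\delta)\le C\delta^{3/2}$, so $\Delta\ge ch^{2/3}$. ∎
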